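\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[square,authoryear,semicolon]{natbib}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}

\newcommand{\kw}[1]{\mathsf{#1}}
\newcommand{\G}{\Gamma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\El}{\kw{El}}
\newcommand{\Id}{\kw{Id}}
\newcommand{\Equiv}{\kw{Equiv}}
\newcommand{\refl}{\kw{refl}}
\newcommand{\true}{\kw{true}}
\newcommand{\false}{\kw{false}}
\newcommand{\coe}[3]{\kw{coe}_{#1}^{#2\rightsquigarrow #3}}
\newcommand{\pair}[1]{\langle #1\rangle}
\newcommand{\steps}{\longmapsto}
\newcommand{\evals}{\Downarrow}
\newcommand{\cl}{\operatorname{cl}}

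\title{Univalence under the Ordinary Meaning Explanations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Computational higher type theory explains univalence by indexing judgments with dimension names and evaluating programs under their binders. We show that neither device is necessary. Over a sequential call-by-name language with choice sequences, Martin-L\"of's \emph{ordinary} meaning explanations validate homotopy type theory, with a cumulative hierarchy of univalent universes, W-types, pushouts, and identity types that compute judgmentally on reflexivity. Types are partial equivalence relations on closed programs, and open judgments are determined by their closed instances. Functions, pairs, booleans and numerals keep their usual meanings. An identification is a path parametrized by exact real numbers. Path induction and univalence are definable programs, in which no choice sequence occurs. A \emph{canonicity theorem} follows for plain weak head evaluation of closed terms.
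\end{abstract}

\section{Univalence without Dimensions}

In the meaning explanations of \citet{ml}, as made precise by \citet{allen}, a type determines a partial equivalence relation on closed programs, and an open judgment is true when its closed instances are. \citet{ahw} and \citet{ah} set out to explain higher-dimensional types in the same spirit, and changed the form of the explanation in order to do so. Their programs contain dimension names, evaluation passes under the binders of these names, and membership requires evaluation to cohere with every dimension substitution. That framework has since been carried to univalent universes \citep{afh} and to higher inductive and identity types \citep{ch}.

We show that the original form of explanation suffices. Our language is the untyped lazy $\lambda$-calculus with constructors, case analysis, and constants for choice sequences. A program without such constants is \emph{pure}. By HoTT we mean intensional type theory with cumulative univalent universes, W-types and pushouts, as specified in Section~\ref{sec:rules}.

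\begin{theorem}[Soundness]\label{thm:sound}
There is a type system in the ordinary sense (Definition~\ref{def:system}) in which every derivable judgment of HoTT is true. Abstraction, application, pairs, booleans and numerals are read as themselves, and their types have the usual members. The remaining operations, including path induction and univalence, are read as closed pure programs.
\end{theorem}

\begin{theorem}[Canonicity]\label{thm:canon}
A closed term of HoTT of type $\kw{bool}$, read as a pure program, evaluates to $\true$ or to $\false$. One of type $\kw{nat}$ computes a numeral. If HoTT identifies the term with a particular boolean or numeral, then that is the result.
\end{theorem}

Canonicity and normalization are known for cubical calculi \citep{cchm,huber,sa}, and canonicity up to identification is known for axiomatic univalence \citep[see][for a proof of this result announced by Kapulkin and Sattler]{bocquet}. Cubical presheaves can be formalized in Nuprl \citep{bickford}, but their function types are then types of natural families. Univalence can also be compiled conventionally if it is confined to erased positions \citep{danielsson}. What is new here is that unrestricted univalence holds for the ordinary function types and the ordinary judgments. Martin-L\"of's extensional equality type still makes sense, but it is not our identity type, and our universes are not closed under it.

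The idea is to replace generic dimensions by Brouwer's continuum. A program from a real interval to a discrete type is constant, so the head constructor of a line of types can be found by evaluating a single closed instance. Three difficulties remain. First, the order on the reals is undecidable, so paths cannot be concatenated by cases. We replace Kan composition by a type-directed \emph{pasting} program. Second, a line of types may cross an equivalence back and forth infinitely often. We coerce along it by an iteration whose step sizes are computed by exhaustive search. Third, the universe must contain paths whose end points are \emph{exactly} the given types. We obtain these by taking the universe to be a mapping telescope over an inductively defined collection of type expressions.

Choice sequences occur only among the closed instances over which judgments quantify. They never arise in evaluating a term of HoTT. We do not know whether they can be avoided altogether. Our metatheory is classical set theory, and we make no claim about efficiency.

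\subsection*{Antecedents}

The form of coercion, and its clauses for functions and pairs, come from \citet{ah}. Moore paths were used as identifications by \citet{bg} and by \citet{op}. The latter paper is the closest to ours: it treats $\Sigma$, $\Pi$, W, identity types and function extensionality over an ordered ring in a topos, and our coercions for those types are essentially the same. It assumes that the order is total, which fails here, and does not obtain univalence. Oracles in computational type theory are due to \citet{howe91}, and \citet{rbc} use choice sequences to validate bar induction in Nuprl. The search program is that of \citet{berger}, applied to real maxima by \citet{simpson}. Lemma~\ref{lem:charts} is an effective form of the uniformization theorem of \citet{hurewicz}. Our lines between equivalent types resemble those of \citet{bch} and the Gel types of \citet{gel}. Joins and telescopes go back to \citet{milnor56,milnor62}, and a contractibility argument related to ours appears in \citet{doorn}.

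\section{Programming language}

\subsection{Terms}

\[
M := a \mid \lambda a.M \mid M\,N \mid c(M_1,\dots,M_k) \mid
\kw{case}(M;\,c(a_1,\dots,a_k).N;\,N') \mid \underline{\xi}
\]
Here $\xi$ ranges over all functions $\N\to\{\true,\false\}$, and $c$ over the constructors
\[
\star,\ \true,\ \false,\ \kw{z},\ \kw{s},\ \pair{-,-},\ \kw{sup},\ \kw{box},\quad
\kw{void},\ \kw{unit},\ \kw{bool},\ \kw{nat},\ \kw{univ},\ \kw{pi},\ \kw{sigma},\ \kw{w},\ \kw{id},\ \kw{po},\ \kw{gel},\ \kw{tel},
\]
each of a fixed arity. A \emph{program} is a closed term. Projections, conditionals and general recursion are definable, and $\Omega$ denotes a divergent program.

\subsection{Operational semantics}

The values are the programs $\lambda a.M$ and $c(\vec M)$. Evaluation reduces the function position of an application and the first argument of a case, and has the rules
\begin{align*}
(\lambda a.M)\,N &\steps M[N/a] &
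\kw{case}(c(\vec M);\,c(\vec a).N;\,N') &\steps N[\vec M/\vec a]\\
\underline{\xi} &\steps \pair{\xi(0),\underline{\xi'}} &
\kw{case}(V;\,c(\vec a).N;\,N') &\steps N'
\end{align*}
where $\xi'(k)=\xi(k+1)$ and $V$ is any value not headed by $c$. Evaluation $M\evals V$ is deterministic and preserves purity.

Let $\lesssim$ be the largest relation on programs such that, whenever $M\lesssim N$:
\begin{enumerate}
\item if $M\evals c(\vec M)$ then $N\evals c(\vec N)$ with $M_k\lesssim N_k$ for all $k$; and
\item if $M\evals\lambda a.M'$ then $N\evals\lambda a.N'$ with $M'[P/a]\lesssim N'[P/a]$ for all programs $P$.
\end{enumerate}
By the theorem of \citet{howe96}, every term former is monotone for $\lesssim$. Write $\simeq$ for the induced congruence. It contains $\steps$, and $\Omega\lesssim M$ for all $M$. For a finite word $w$ of booleans, put $w\cdot\Omega=\pair{w_0,\pair{w_1,\dots\Omega}}$.

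\begin{lemma}[Search]\label{lem:search}
Suppose that $P\,\underline\xi$ evaluates to a boolean for every $\xi$. Then that boolean depends only on a prefix of $\xi$ of bounded length. Moreover one pure program decides, for every such $P$, whether $P\,\underline\xi\evals\true$ for some $\xi$.
\end{lemma}
\begin{proof}
The evaluation of $P\,\underline\xi$ unfolds the displayed constant and its residuals only finitely often. Hence $P\,(w\cdot\Omega)$ has the same result for some prefix $w$ of $\xi$. By K\"onig's lemma and monotonicity, there is an $n$ such that $P\,(w\cdot\Omega)$ evaluates to a boolean for all $w$ of length $n$. This gives the first claim. Define
\[
\kw{find}\,P = \text{if } P\,S_\true \text{ then } S_\true \text{ else } S_\false,
\qquad
S_b=\pair{b,\kw{find}\,(\lambda s.P\,\pair{b,s})}.
\]
We show by induction on $n$ that $\kw{find}\,P\simeq\underline\xi$ for some $\xi$, which satisfies $P$ if any sequence does. If $n=0$, then $P$ and all the predicates passed to recursive calls return one boolean on all programs, so $\kw{find}\,P$ is a constant sequence. If $n>0$, the induction hypothesis says that $S_b$ is a sequence, which satisfies $P$ if any sequence starting with $b$ does. Thus $P\,(\kw{find}\,P)$ is the required decision.
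\end{proof}

\section{Meaning explanations}

\subsection{Judgments}

\begin{definition}
A \emph{pretype} is a symmetric and transitive relation on programs that respects $\simeq$. Its \emph{elements} are its equivalence classes, and a program \emph{names} the element to which it belongs.
\end{definition}

We specify pretypes by describing their elements and names. Any subset of the elements of a pretype is a pretype, with the same names.

\begin{definition}\label{def:system}
A \emph{type system} is a pretype $\mathcal T$ with a pretype $\El(u)$ for each element $u$, such that all names in $\mathcal T$ and in each $\El(u)$ have values.
\begin{enumerate}
\item $A\doteq B\ \kw{type}$ means that $A$ and $B$ name the same element $u$ of $\mathcal T$.
\item $M\doteq N\in A$, presupposing that $A$ names $u$, means that $M$ and $N$ name the same element of $\El(u)$.
\item $a_1{:}A_1,\dots,a_n{:}A_n\gg M\doteq M'\in B$ means that $M[\vec N/\vec a]\doteq M'[\vec N'/\vec a]\in B[\vec N/\vec a]$ for all programs with $N_k\doteq N'_k\in A_k[\vec N/\vec a]$ for each $k$. Open type equality is defined likewise, and each $A_k$ and $B$ is presupposed to be a type in the context preceding it.
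\end{enumerate}
\end{definition}

A \emph{family} $A$ over a pretype $\G$ assigns a pretype $A(\gamma)$ to each element $\gamma$. A program \emph{realizes} a section $a$ if it sends each name of each $\gamma$ to a name of $a(\gamma)$. The same terminology applies to maps, and \emph{computable} means realized by a pure program.

We use the standard pretypes. The elements of $(a{:}A)\times B$ are pairs, named by programs evaluating to pairs of names; we write $\G.A$ for the total pretype of a family. The elements of $(a{:}A)\to B$ are the realized sections, named by those of their realizers that evaluate to abstractions. The elements of $\kw{W}(A,B)$ are well-founded trees, named inductively by programs evaluating to $\kw{sup}(M,F)$. The empty, unit, boolean and natural number pretypes are as usual.

\begin{remark}[Uniformity]\label{rem:uniform}
Whenever we construct something realized from realized data, the proof describes a fixed pure program that takes the given realizers as arguments. This program does not depend on the pretypes involved. The \emph{function} constructed depends only on the functions given, and not on their realizers. Both facts are part of every such statement below.
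\end{remark}

\subsection{Basic lemmas}

A name of $x\in\R$ is a program sending each numeral $k$ to the code of a rational within $2^{-k}$ of $x$. Every real has a name, because of the constants $\underline\xi$. Addition, subtraction, multiplication, $\min$, $\max$ and division by a positive real are computable. We write $[x,y]$ for the closed interval between $x$ and $y$, \emph{in either order}, and $\cl(t)=\max(0,\min(t,1))$.

Given finitely many strict inequalities between reals, at least one of which holds, a program can find a true one by refining approximations. We may therefore define an element by \emph{open cases}, provided that the prescriptions agree where the cases overlap.

\begin{lemma}\label{lem:reals}
A realized map $f:[x,y]\to\R$ is continuous, and its minimum and maximum are computable from $x$, $y$ and $f$. A realized map $[x,y]\to\N$ is constant.
\end{lemma}
\begin{proof}
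Binary expansion gives a continuous surjection $b$ from Cantor space to $[x,y]$, and a name of $b(\xi)$ is computable from $\underline\xi$. Let $g_k(\xi)$ be the $k$th approximation in the resulting name of $f(b(\xi))$. Lemma~\ref{lem:search}, applied to the predicates $g_k(\xi)=q$, shows that $g_k$ is locally constant. So $f\circ b$ is a uniform limit of continuous functions. Since $b$ is a quotient map, $f$ is continuous, and the last claim follows. Each $g_k$ has finite range. Its least value is found by repeatedly searching for a smaller one, and is within $2^{-k}$ of $\min f$. Maxima are symmetric.
\end{proof}

\subsection{The Kan conditions}

An \emph{arc} in $\G$ is a triple $(x,y,p)$ with $x,y\in\R$ and $p:[x,y]\to\G$ realized. We also write $p$ for its restrictions, which have the same realizers.

\begin{definition}\label{def:kan}
A family $A$ over $\G$ is \emph{Kan} when it is equipped with the following.
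\begin{enumerate}
\item \emph{Coercion}: for each arc a function $\coe pxy:A(p(x))\to A(p(y))$, which is the identity if $x=y$, and a program computing its value from names of $x$, $y$ and the argument and a realizer of $p$.
\item \emph{Pasting}: a program with the following property. Let $(x,y,p)$ be an arc and let $\sigma(t)\in A(p(t))$ for $t\in[x,y]$. Suppose that $L$ realizes $\sigma$ at those $t\le x$ and that $R$ realizes $\sigma$ at those $t\ge x$. Then from $x,y,p,L,R$ the program computes a name of $\sigma(y)$. We call $\sigma(x)$ the \emph{junction}.
\end{enumerate}
\end{definition}

A pasting problem is answered by $L\,y$ or by $R\,y$, but one cannot decide which. By varying $y$, pasting concatenates two realized sections that agree at $x$. Kan structure pulls back along realized maps and transfers along realized isomorphisms. We give a constant family the identity coercion, so it is Kan as soon as it has pasting.

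\section{Types}

We first study the type formers as operations on Kan families. The type system is assembled in Section~\ref{sec:univ}.

\subsection{Base types and guards}

Let $u:\G\to\R$ be realized, and let $C$ be a family over the subset $\{u>0\}$. The \emph{guarded} family $[u>0]C$ over $\G$ is $C(\gamma)$ when $u(\gamma)>0$. Otherwise it has a single element, written $-$, which \emph{every} program names. Other strict inequalities are used as guards in the evident way.

\begin{lemma}\label{lem:base}
The empty, unit, boolean, natural number and real number pretypes are Kan. Pasting is inherited by subfamilies and by guarded families.
\end{lemma}
\begin{proof}
In a pasting problem one of $L,R$ realizes $\sigma$ on all of $[x,y]$. For the first four pretypes $\sigma$ is therefore constant by Lemma~\ref{lem:reals}, and we return $L\,x$. For $\R$ return $L(\min(x,y))+R(\max(x,y))-L\,x$. A subfamily uses the same program as the family.

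For $[u>0]C$ we may assume $u(p(y))>0$, since otherwise any program is correct. Then at least one of $y<x$, $y>x$ and $\min_{[x,y]}(u\circ p)>0$ holds. In these cases, respectively, return $L\,y$, return $R\,y$, or paste in $C$.
\end{proof}

\subsection{Dependent pairs, functions and trees}

\begin{lemma}\label{lem:pisigma}
If $A$ is Kan over $\G$ and $B$ is Kan over $\G.A$, then $(a{:}A)\times B$, $(a{:}A)\to B$ and $\kw W(A,B)$ are Kan over $\G$.
\end{lemma}
\begin{proof}
\emph{Pairs.} With $\alpha(t)=\coe pxt(a)$, coerce $(a,b)$ to $(\alpha(y),\coe{(p,\alpha)}xy(b))$. To paste, first paste in $A$ from $x$ to each $t\in[x,y]$. This yields one realizer for the first component $\alpha$ of $\sigma$. Then paste the second components in $B$ along $(p,\alpha)$.

\emph{Functions.} Given $a\in A(p(y))$, let $\alpha(t)=\coe pyt(a)$, so that $\alpha(y)=a$. The coercion of $f$ sends $a$ to $\coe{(p,\alpha)}xy(f(\alpha(x)))$. To compute $\sigma(y)(a)$, paste the section $t\mapsto\sigma(t)(\alpha(t))$ in $B$ along $(p,\alpha)$.

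\emph{Trees.} With $\alpha(t)=\coe pxt(a)$, coerce $\kw{sup}(a,f)$ recursively to
\[
\kw{sup}\bigl(\alpha(y),\ b\mapsto\coe pxy(f(\coe{(p,\alpha)}yx(b)))\bigr).
\]
This is correct by induction on the tree. Paste recursively through the isomorphism $\kw W\cong(a{:}A)\times(B\to\kw W)$. The junction of each recursive call is an immediate subtree of $\sigma(x)$, so this is correct by induction on $\sigma(x)$.

All three coercions are the identity when $x=y$, the last by induction on the tree.
\end{proof}

\begin{remark}\label{rem:junction}
Pasting for pairs, guards and subfamilies uses only pasting for the constituents. Pasting for functions uses coercion for the domain and pasting for the codomain. In every case the junction of a subsidiary problem is $\sigma(x)$, a projection of it, or one of its values.
\end{remark}

\subsection{Identification types}

\paragraph{Pretype}
For $a,b\in A$, let $\Id_A(a,b)$ be the subset of $\R\times(\R\to A)$ consisting of the $(\ell,q)$ such that
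\[
\ell\ge0,\qquad q(t)=a\ \text{ for } t\le0,\qquad q(t)=b\ \text{ for } t\ge\ell.
\]
For $\pi=(\ell,q)$ and $\theta\in\R$ we write $\pi@\theta=q(\theta\ell)$, so that $\pi@0=a$ and $\pi@1=b$.

\paragraph{Introduction}
Put $\refl_a=(0,t\mapsto a)$. Every arc $(x,y,p)$ in $A$ also gives an identification of its end points, namely $(1,t\mapsto p(x+\cl(t)(y-x)))$.

\paragraph{Kan}
If $A$ is Kan over $\G$ and $a,b$ are realized sections, then $\Id_A(a,b)$ is Kan.

Pasting follows from Lemmas~\ref{lem:base} and~\ref{lem:pisigma}. To coerce $(\ell,q)$ along $(x,y,p)$, let $\delta=|y-x|$. Let $z(t)$ be the point nearest to $x$ within distance $\max(t,0)$ of $y$. Thus $z(t)=y$ for $t\le0$ and $z(t)=x$ for $t\ge\delta$. Put $z'(t)=z(\ell+2\delta-t)$. The result is $(\ell+2\delta,q')$, where
\[
q'(t)=\begin{cases}
\coe p{z(t)}y\bigl(a(p(z(t)))\bigr) & t\le\delta\\
\coe pxy\bigl(q(t-\delta)\bigr) & \delta\le t\le\delta+\ell\\
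\coe p{z'(t)}y\bigl(b(p(z'(t)))\bigr) & \delta+\ell\le t.
\end{cases}
\]
Each clause is realized on all of $\R$, and adjacent clauses agree where they meet. So $q'$ is realized by pasting twice in $A(p(y))$. It has the correct end points, and $q'=q$ when $\delta=0$.

\paragraph{Elimination and computation}
Let $C$ be Kan over $(b{:}A)\times\Id_A(a,b)$ and let $d\in C(a,\refl_a)$. Here and below we suppress the ambient context, which is held fixed. For $\pi=(\ell,q)\in\Id_A(a,b)$, the arc
\[
\kappa(t)=\bigl(q(t),\,(t,\ s\mapsto q(\min(s,t)))\bigr),\qquad t\in[0,\ell],
\]
runs from $(a,\refl_a)$ to $(b,\pi)$. Define $\kw J(d,\pi)=\coe\kappa0\ell(d)$. Since $\refl_a$ has length $0$, we have $\kw J(d,\refl_a)=d$ exactly. In particular, transport in a Kan family over $A$ is $\kw{tr}_\pi=\coe q0\ell$.

\paragraph{Function extensionality}
If $H\in(a{:}A)\to\Id(f(a),g(a))$, then $(1,t\mapsto a\mapsto H(a)@t)$ identifies $f$ with $g$. Hence products of contractible types are contractible, which implies the full axiom \citep[Theorem 4.9.5]{book}.

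\medskip
The coercions above are given by formulas that commute with pullback. Kan families and realized sections therefore form a model of intensional type theory with $\Sigma$, $\Pi$, $\Id$ and function extensionality. We may thus reason \emph{internally}, and Remark~\ref{rem:uniform} applies to the resulting sections by induction on derivations.

Let $\Equiv(A,B)$ be the pretype of functions paired with contractions of their fibers. It depends only on the pretypes $A$ and $B$. We use three internal facts \citep[3.11.8, 4.7.7, 4.4.4 and 3.5.1]{book}:
\begin{enumerate}
\item[(F1)] The type $(b{:}A)\times\Id_A(a,b)$ is contractible.
\item[(F2)] A fiberwise map between families with contractible total types is a fiberwise equivalence.
\item[(F3)] Being an equivalence is a mere proposition, and identifications lift to subtypes cut out by mere propositions.
\end{enumerate}

\subsection{Pushouts}\label{sec:po}

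For realized $r:\G\to[0,1]$ define
\[
\kw{Join}_r(A,B,C)=(a:[r<1]A)\times(b:[r>0]B)\times[0<r<1]\,C(a,b).
\]
Each of $A,B,C$ need be given only where its guard holds. If they have pasting there, then so does $\kw{Join}_r(A,B,C)$, by Remark~\ref{rem:junction}.

\paragraph{Pretype and introduction}
Let $A$ and $B$ be Kan over $\G$, and $C$ Kan over $\G.A.B$. Put
\begin{gather*}
\kw{Po}(A,B,C)=(r:[0,1])\times\kw{Join}_r(A,B,C),\\
\kw{inl}(a)=(0,a,-,-),\qquad \kw{inr}(b)=(1,-,b,-),\qquad
\kw{push}(a,b,c)=(1,t\mapsto(\cl(t),a,b,c)).
\end{gather*}

\paragraph{Kan}
Pasting is inherited as above. With $\alpha(t)=\coe pxt(a)$ and $\beta(t)=\coe pxt(b)$, coerce $(r,a,b,c)$ to
$(r,\alpha(y),\beta(y),\coe{(p,\alpha,\beta)}xy(c))$.
Each component is computed correctly when its guard holds, and nothing is required of it otherwise.

\paragraph{Elimination and computation}
Let $P$ be Kan over $\kw{Po}(A,B,C)$, with realized sections
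\[
d_0(a)\in P(\kw{inl}(a)),\quad d_1(b)\in P(\kw{inr}(b)),\quad
d_2(a,b,c)\in\Id(\kw{tr}_{\kw{push}(a,b,c)}(d_0(a)),d_1(b)).
\]
We construct a realized section $g$ of $P$ with $g\circ\kw{inl}=d_0$ and $g\circ\kw{inr}=d_1$ exactly, together with identifications of $\kw{apd}_g(\kw{push}(a,b,c))$ with $d_2(a,b,c)$.

For $\pi=(\ell,q)$ and a realized section $\sigma$ of $P$ along $q$, let $D_\pi(\sigma)$ be the path $t\mapsto\coe qt\ell(\sigma(t))$ on $[0,\ell]$, extended constantly. It is an identification of length $\ell$ from $\kw{tr}_\pi(\sigma(0))$ to $\sigma(\ell)$. For any realized section $g$, path induction identifies $\kw{apd}_g(\pi)$ with $D_\pi(g\circ q)$, because both are $\refl$ when $\pi$ is.

Fix $a,b,c$, and let $\pi=(1,q)=\kw{push}(a,b,c)$ and $m=d_0(a)$. For $m'\in P(q(1))$ and $d\in\Id(\kw{tr}_\pi(m),m')$, define by pasting in $P(q(t))$
\[
H_t(\theta)=\begin{cases}
\coe q\theta t(\coe q0\theta(m)) & 0\le\theta\le1\\
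\coe q1t(d@(\theta-1)) & 1\le\theta\le2,
\end{cases}
\qquad
\sigma_d(t)=H_t(2\cl(3t-1)).
\]
Then $\sigma_d(t)=\coe q0t(m)$ for $t\le\frac13$, and $\sigma_d(t)=\coe q1t(m')$ for $t\ge\frac23$. The maps $d\mapsto D_\pi(\sigma_d)$ form a family of endomaps of $\Id(\kw{tr}_\pi(m),m')$ indexed by $m'$. They are equivalences by (F1) and (F2). Taking $m'=d_1(b)$, we obtain $d$ with an identification of $D_\pi(\sigma_d)$ and $d_2(a,b,c)$. Now define, by open cases,
\[
g(r,a,b,c)=\begin{cases}
\coe q0r(d_0(a)) & r<\frac13\\
\sigma_d(r) & 0<r<1\\
\coe q1r(d_1(b)) & r>\frac23.
\end{cases}
\]
The first clause uses only the arc $t\mapsto(t,a,b,c)$ on $[0,r]$. Every guard that holds at such a $t$ holds at $r$, so this arc is determined by the given element and realized from its name, even if $r=0$. The last clause is symmetric. The clauses agree on overlaps and $g\circ q=\sigma_d$ on $[0,1]$, which gives all three required properties.

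\subsection{Lines between equivalent types}

\begin{lemma}\label{lem:guard}
Let $u:\G\to\R$ be realized. If $C$ is Kan over $\{u>0\}$ and has a realized family of contractions, then $[u>0]C$ is Kan.
\end{lemma}
\begin{proof}
Only coercion remains. To coerce $z$ along $(x,y,p)$ we may assume $u(p(y))>0$. Let $c$ be the center of $C(p(y))$, and $k(z')\in\Id(c,z')$ its contraction. Put $m=\min_{[x,y]}(u\circ p)$ and $\theta=\cl(2m/u(p(y))-1)$. Return
\[
k(\coe pxy(z))@\theta\quad\text{if } m>0,\qquad\qquad c\quad\text{if } m<u(p(y))/2.
\]
On the overlap $\theta=0$, so the cases agree. If $x=y$ then $\theta=1$ and the result is $z$.
\end{proof}

\begin{lemma}\label{lem:charts}
Let $r:\G\to[0,1]$ be realized. A family $E$ that has coercions over $\G_0=\{r<1\}$ and over $\G_1=\{r>0\}$ has a coercion over $\G$. Along arcs on which $r$ vanishes identically, it is the given coercion over $\G_0$.
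\end{lemma}
\begin{proof}
Fix an arc $(x,y,p)$. Put $\rho=r\circ p$, $\Delta=|y-x|$, $w_0=\max(0,2-3\rho)$ and $w_1=\max(0,3\rho-1)$. For $i=0,1$ and $t\in[x,y]$ compute, by Lemma~\ref{lem:reals},
\[
\delta_i(t)=\min_{s\in[x,y]}\max\bigl(\tfrac12|t-s|,\ (\Delta+1)\,w_i(s)\bigr).
\]
The function $\delta_i$ is $\frac12$-Lipschitz, and is positive exactly where $w_i$ is. If $\delta_i(t)>0$ and $|s-t|\le\delta_i(t)$, then $\frac12|t-s|<\delta_i(t)$, so $w_i(s)>0$ and $p(s)\in\G_i$. Since $w_0+w_1>0$ everywhere, $\eta=\min(\delta_0+\delta_1)$ is positive.

A \emph{state} is a pair $(t,e)$ with $e\in E(p(t))$. An \emph{$i$-step} replaces $t$ by the point $t'$ nearest to $y$ within distance $\delta_i(t)$ of $t$. In a $0$-step, $e$ is updated by open cases.
\begin{enumerate}
\item If $\rho(t)<1$, then $p$ maps $[t,t']$ into $\G_0$. Coerce $e$ from $t$ to $t'$ there.
\item If $\rho(t)>\frac23$, then $t'=t$. Keep $e$.
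\end{enumerate}
These agree on the overlap, because coercion from $t$ to $t$ is the identity. A $1$-step is symmetric, with cases $\rho(t)>0$ and $\rho(t)<\frac13$.

A \emph{round} is a $0$-step followed by a $1$-step. A round starting at $t$ either reaches $y$ or advances by at least
\[
\delta_0(t)+\bigl(\delta_1(t)-\tfrac12\delta_0(t)\bigr)\ge\eta/2.
\]
Compute an integer $N>2\Delta/\eta$ and perform $N$ rounds from $(x,e)$. This ends at $y$. The integer $N$ depends on the names given, but the result does not, because every step taken at $y$ is the identity. For the same reason the result is $e$ if $x=y$. Finally, if $\rho$ vanishes then $\delta_0\ge2(\Delta+1)$, so the first step already reaches $y$.
\end{proof}

\begin{lemma}\label{lem:gel}
Let $r:\G\to[0,1]$ be realized, $A$ Kan over $\{r<1\}$, and $B$ Kan over $\{r>0\}$. Let $e$ be a realized section of $\Equiv(A,B)$ over $\{0<r<1\}$, with underlying function $f$. Then
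\[
\kw G_r(A,B,e)=\kw{Join}_r\bigl(A,B,\ (a,b)\mapsto\Id_B(f(a),b)\bigr)
\]
is Kan. Along arcs on which $r$ vanishes identically, it coerces $(a,-,-)$ to $(\coe pxy(a),-,-)$.
\end{lemma}
\begin{proof}
Pasting was established in Section~\ref{sec:po}. Over $\{r<1\}$ and $\{r>0\}$, respectively, the family is computably isomorphic to
\[
(a{:}A)\times[r>0]\bigl((b{:}B)\times\Id_B(f(a),b)\bigr)
\quad\text{and}\quad
(b{:}B)\times[r<1]\bigl((a{:}A)\times\Id_B(f(a),b)\bigr).
\]
The types under the guards are contractible, the first by (F1) and the second because $e$ is an equivalence. So both families are Kan by Lemmas~\ref{lem:guard} and~\ref{lem:pisigma}. Apply Lemma~\ref{lem:charts}.
\end{proof}

\subsection{Universes}\label{sec:univ}

\paragraph{Pretype}
By recursion on $i\in\N$ we define the \emph{shapes} $v$ and the \emph{codes} $u$ of level $i$. They are well-founded set-theoretic objects, generated simultaneously with their pretypes $\El(v)$ and $\El(u)$. The shapes are as follows.
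\[
\begin{array}{lll}
v & \text{data} & \El(v)\\ \hline
\kw{void},\kw{unit},\kw{bool},\kw{nat} & & \text{the standard pretypes}\\
\kw{univ}(j) & j<i & \U_j\\
\kw{pi}(u,F) & \text{a code } F(a) \text{ for each } a\in\El(u) & (a{:}\El(u))\to\El(F(a))\\
\kw{sigma}(u,F) & \text{the same} & (a{:}\El(u))\times\El(F(a))\\
\kw{w}(u,F) & \text{the same} & \kw W(\El(u),\El\circ F)\\
\kw{id}(u,a,b) & a,b\in\El(u) & \Id_{\El(u)}(a,b)\\
\kw{po}(u,u',F) & \text{codes } F(a,b) \text{ for } a\in\El(u),\ b\in\El(u') & \kw{Po}(\El(u),\El(u'),\El\circ F)\\
\kw{gel}(r,v_0,v_1,e) & r\in[0,1],\ e\in\Equiv(\El(v_0),\El(v_1)) & \kw G_r(\El(v_0),\El(v_1),e)
\end{array}
\]
In the last line the shape $v_0$ is present only if $r<1$, the shape $v_1$ only if $r>0$, and $e$ only if both are. A program names a shape if it evaluates to the corresponding constructor applied to names of the data. Here $F$ is named as a function is, and an absent datum is named by every program.

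Write $v^+=\kw{gel}(0,v,-,-)$. The map $a\mapsto a^+=(a,-,-)$ is a computable isomorphism $\El(v)\cong\El(v^+)$.

A \emph{code} $u=(h,(v_n))$ consists of a real \emph{height} $h\ge0$ and a shape $v_n$ for each $n\in\N$ with $h<n+1$, such that $v_{n+1}=v_n^+$. Its names are:
\begin{enumerate}
\item the programs evaluating to $\kw{tel}(H,F)$, where $H$ names $h$ and $F$ realizes $n\mapsto v_n$; and
\item if $h=0$, the names of $v_0$.
\end{enumerate}
An element of $\El(u)$ is a sequence of elements $a_n\in\El(v_n)$, for $h<n+1$, such that $a_{n+1}=a_n^+$. Its names are:
\begin{enumerate}
\item if $h>0$, the programs evaluating to $\kw{box}(N,M)$, where $N$ names some such $n$ and $M$ names $a_n$; and
\item if $h<1$, the names of $a_0$.
\end{enumerate}
The two kinds of name can be told apart, since every name of an element of $\El(v)$, for a shape $v$, evaluates to a value not headed by $\kw{box}$. If $h=0$, then $\El(u)$ and $\El(v_0)$ are the \emph{same} relation on programs.

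By induction a program names at most one shape and at most one code. Let $\V_i$ and $\U_i$ be the pretypes of those shapes and codes of level $i$ that have names. Each is a subset of its successor, with the same $\El$. Our type system is $\mathcal T=\bigcup_i\U_i$.

The height of a code and its shapes $v_n$ are computable. So is the isomorphism
\begin{equation}\label{eq:iso}
\El(u)\cong\El(v_n)\qquad(h<n+1).
\end{equation}
From left to right, test for $\kw{box}$ and apply the appropriate power of $(-)^+$ or its inverse. From right to left, use the open cases $h>0$ and $h<1$.

\paragraph{Kan}
The \emph{constituents} of a shape or code are the shapes and codes that occur hereditarily in its data. For arcs of shapes or codes, write $(x',y',p')\prec(x,y,p)$ if there is a continuous $\varphi:[x',y']\to[x,y]$ such that $p'(t)$ is a constituent of $p(\varphi(t))$ for every $t$.

\begin{lemma}\label{lem:wf}
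The relation $\prec$ is transitive and well-founded.
\end{lemma}
\begin{proof}
Transitivity is clear. An infinite descending sequence of arcs $p_k$ gives an inverse sequence of nonempty compact intervals and continuous maps. Its limit has a point $(t_k)$. Then $p_{k+1}(t_{k+1})$ is a constituent of $p_k(t_k)$ for every $k$, which is impossible.
\end{proof}

\begin{theorem}\label{thm:kan}
There are pure programs, independent of $i$, by which
\begin{enumerate}
\item[(a)] $\El$ is Kan over $\V_i$ and over $\U_i$, and
\item[(b)] the constant families $\V_i$ and $\U_i$ are Kan.
\end{enumerate}
\end{theorem}
\begin{proof}
We describe the programs by mutual recursion, and prove (a) and then (b) by induction on $i$.

(a) By induction along $\prec$ we define the coercion function of an arc $(x,y,p)$ and show that both programs meet Definition~\ref{def:kan} at that arc. Put $K=[x,y]$.

Suppose that $p$ is an arc of shapes. Its head constructor is constant by Lemma~\ref{lem:reals}, and is found by evaluating $p(x)$. Case analysis extracts the data as realized maps. For $\kw{pi}$, say, we get $u:K\to\U_i$ and $F:K.(\El\circ u)\to\U_i$. The composite of either map with an arc in its domain precedes $p$, because realized maps into $K$ are continuous. By the induction hypothesis, recursive calls make $\El\circ u$ and $\El\circ F$ Kan. Lemma~\ref{lem:pisigma} then makes $\El\circ p$ Kan over $K$, and we use this structure at the identity arc of $K$. By Remark~\ref{rem:uniform} the resulting coercion depends only on $(x,y,p)$.

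The other compound shapes are treated in the same way, by the preceding subsections. For $\kw{gel}$ the two maps into $\V_i$ are defined on the subsets $\{r<1\}$ and $\{r>0\}$ of $K$, as Lemma~\ref{lem:gel} requires. The four base shapes use Lemma~\ref{lem:base}. For $\kw{univ}(j)$ the index is constant, and we use (b) at $j<i$.

Suppose that $p$ is an arc of codes. Compute $n$ such that all its heights are less than $n+1$, and let $p_n\prec p$ be its arc of $n$th shapes. Coerce and paste along $p_n$, through (\ref{eq:iso}). We must check that the coercion is independent of $n$. But $p_{n+1}=p_n^+$ is an arc of $\kw{gel}$ shapes on which $r$ vanishes, so by Lemma~\ref{lem:gel}
\[
\coe{p_{n+1}}xy(a^+)=\bigl(\coe{p_n}xy(a)\bigr)^+.
\]

(b) We need only pasting. The pretype $\U_i$ is computably isomorphic to a subset of
\[
(h{:}\R)\times\bigl((n{:}\N)\to[h<n+1]\V_i\bigr).
\]
In a pasting problem for $\V_i$ the head constructor is constant, and can be read from $L\,x$. The data for each constructor form a pretype built from $\U_i$, $\V_i$ and families known by (a) to be Kan. For example, the data for $\kw{pi}$ and for $\kw{gel}$ form
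\[
(u{:}\U_i)\times(\El(u)\to\U_i)
\quad\text{and}\quad
(r{:}[0,1])\times\kw{Join}_r\bigl(\V_i,\V_i,(v_0,v_1)\mapsto\Equiv(\El(v_0),\El(v_1))\bigr).
\]
In all cases the domains of function types have coercion. We therefore paste by Remark~\ref{rem:junction}, with recursive calls at $\U_i$ and $\V_i$. The junction of each recursive call is a constituent of the original junction, so the programs are correct by induction on the junction.
\end{proof}

\subsection{Univalence}

Fix a level and write $\U$ for $\U_i$. The subset $\U^n$ of codes of height less than $n+1$ is Kan by Lemma~\ref{lem:base}. For $A\in\U$ put
\[
T(A)=(B{:}\U)\times\Equiv(\El(A),\El(B)),
\]
and let $T^n(A)$ be the subset where $B\in\U^n$. Both are Kan in $A$. Let $o\in T(A)$ be $A$ with its identity equivalence. Observe that an identification in $T^n(A)$ is literally an identification in $T^{n+1}(A)$, and in $T(A)$.

\begin{lemma}\label{lem:local}
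For $A\in\U^n$ and $z\in T^n(A)$ there is $s_n(z)\in\Id_{T^{n+1}(A)}(o,z)$, computable from $n$, $A$ and $z$.
\end{lemma}
\begin{proof}
Let $z=(B,e)$, and let $v$ and $w$ be the $n$th shapes of $A$ and $B$. By (\ref{eq:iso}) we may regard $e$ as an equivalence from $\El(v)$ to $\El(w)$, with underlying function $f$. For any shape $v'$, let $\lceil v'\rceil$ be the code of height $n+1$ whose shapes, beginning at index $n+1$, are $v',v'^+,\dots$. We identify $\El\lceil v'\rceil$ with $\El(v')$ by (\ref{eq:iso}). Consider four arcs in the Kan pretype $(X{:}\U^{n+1})\times(\El(A)\to\El(X))$.
\begin{enumerate}
\item Raise the height of $A$ to $n+1$, discarding shapes, and terms of sequences, as their indices go out of range. This joins $(A,\mathrm{id})$ to $(\lceil v^+\rceil,\ a\mapsto a^+)$.
\item For $r\in[0,1]$ take $\bigl(\lceil\kw{gel}(r,v,w,e)\rceil,\ a\mapsto(a,f(a),\refl)\bigr)$. At $r=0$ this is the end of the first arc.
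\item For $r\in[0,1]$ take $\bigl(\lceil\kw{gel}(r,w,w,\mathrm{id})\rceil,\ a\mapsto(f(a),f(a),\refl)\bigr)$. At $r=1$ only $w$ and the middle component survive, so this agrees with the second arc. At $r=0$ it is $(\lceil w^+\rceil,\ a\mapsto f(a)^+)$.
\item Raise the height of $B$ to $n+1$. This joins $(B,f)$ to $(\lceil w^+\rceil,\ a\mapsto f(a)^+)$.
\end{enumerate}
Composing the corresponding identifications, the last two reversed, we identify $(A,\mathrm{id})$ with $(B,f)$. By (F3) this lifts to $T^{n+1}(A)$.
\end{proof}

The integer $n$ cannot be chosen as a realized function of $A$ and $B$, since it would have to be constant along arcs. We must therefore interpolate between consecutive choices.

\begin{theorem}\label{thm:ua}
The univalence axiom for $\U$ is realized by a pure program.
\end{theorem}
\begin{proof}
Let $A\in\U^n$. For $z\in T^{n+2}(A)$ and $\pi\in\Id_{T^{n+2}(A)}(o,z)$, path induction in $T^{n+2}(A)$ identifies
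\[
\pi\quad\text{with}\quad s_{n+2}(o)^{-1}\cdot s_{n+2}(z)\qquad\text{in }\Id_{T(A)}(o,z).
\]
The base case is the inverse law in $T(A)$. If $z\in T^n(A)$, this applies to both $\pi=s_n(z)$ and $\pi=s_{n+1}(z)$. We obtain an identification $K_n(z)$ of $s_n(z)$ with $s_{n+1}(z)$ in $\Id_{T(A)}(o,z)$, computably in $n$, $A$ and $z$.

Now let $A\in\U$ and $z=(B,e)\in T(A)$ be arbitrary, and let $h$ be the larger of the heights of $A$ and $B$. Find $n\in\N$ with $n-\frac13<h<n+1$, and put
\[
s(z)=K_n(z)@\cl\bigl(3(h-n)-1\bigr)\in\Id_{T(A)}(o,z).
\]
Two choices $n$ and $n+1$ are available only when $n+\frac23<h<n+1$. The first then gives $K_n(z)@1$ and the second $K_{n+1}(z)@0$, and both are $s_{n+1}(z)$. So $s$ is well defined and computable, and it contracts $T(A)$ to $o$.

By (F1) and (F2), every realized fiberwise map $\Id_\U(A,B)\to\Equiv(\El(A),\El(B))$ is a fiberwise equivalence. In particular so is the one defined by path induction. All the programs used are pure, by Theorem~\ref{thm:kan} and Remark~\ref{rem:uniform}.
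\end{proof}

\section{Proof theory}\label{sec:rules}

We take HoTT to be the theory of \citet[Appendix A.2]{book}, with its cumulative universes, together with booleans, W-types, function extensionality, univalence of every universe, and pushouts. We take based path induction as primitive, with its judgmental computation rule; the unbased form is a special case. Coproducts are defined as dependent pairs over the booleans.

Pushouts are presented by relations. For $A,B:\U_i$ and $C:A\to B\to\U_i$ there is a type $\kw{Po}(A,B,C):\U_i$ with constructors
\[
\kw{inl}:A\to\kw{Po},\qquad \kw{inr}:B\to\kw{Po},\qquad
\kw{push}:(a{:}A)\to(b{:}B)\to C(a,b)\to\Id(\kw{inl}(a),\kw{inr}(b)).
\]
Its eliminator is that of Section~\ref{sec:po}. As usual it computes judgmentally on points and up to identification on paths. The pushout of a span $f:D\to A$, $g:D\to B$ is the case $C(a,b)=(d{:}D)\times\Id(f(d),a)\times\Id(g(d),b)$. Spheres and sequential colimits are therefore available, as are truncations and set quotients \citep{rijke}.

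A term is read as a program as follows. Variables, abstractions, applications, pairs and the constructors of ordinary inductive types stand for themselves. The eliminators of those types are the usual recursive programs. The type $(a{:}A)\to B$ is $\kw{pi}(A,\lambda a.B)$, the $i$th universe is $\kw{univ}(i)$, and the other type formers are similar. The operations on identifications and pushouts, and the two axioms, are the pure programs constructed above, applied to their parameters. This reading commutes with substitution.

\begin{proof}[Proof of Theorem~\ref{thm:sound}]
We argue by induction on derivations. By Definition~\ref{def:system}, a context determines a pretype of tuples, a term of the $i$th universe determines a realized map into $\U_i$, and an element of it determines a realized section. The structural rules are immediate, and cumulativity is the inclusion $\U_i\subseteq\U_{i+1}$.

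The premises of a formation rule say that the arguments name the data of a shape. The conclusion thus names a code of height $0$, whose pretype is exactly the one in the table of Section~\ref{sec:univ}. For functions, pairs and ordinary inductive types this is the standard pretype. Their introduction and elimination rules hold by definition or by induction on elements, their computation rules hold because pretypes respect $\simeq$, and the $\eta$-rule holds because the elements of a function type are sections.

For each remaining operation, consider the context of all its parameters. Every type parameter, including a motive, gives a Kan family by pulling back Theorem~\ref{thm:kan}(a) along a computable map. The constructions for identifications and pushouts, and Theorem~\ref{thm:ua}, give computable sections over this context. Because they are sections, they send equal parameters to equal results. We showed that the required computation rules hold as equalities of elements.
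\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:canon}]
The program is pure, and by Theorem~\ref{thm:sound} it names an element of the standard pretype of booleans or numbers. A derivable identification names a realized path in that pretype, which is constant by Lemma~\ref{lem:reals}.
\end{proof}

For example, transporting $\true$ along the identification that univalence assigns to negation evaluates to $\false$.

\appendix
\section{Further developments}

The higher inductive spheres have a direct description in this semantics. Let $S^0=\kw{bool}$, and let $S^{n+1}$ be the pushout of the constant relation $S^n$ between $\kw{unit}$ and $\kw{unit}$.

\begin{theorem}
The pretype $S^n$ is computably isomorphic to the unit sphere in $\R^{n+1}$. The elements of $S^k\to S^n$ are exactly the continuous maps, and two of them have an identification if and only if they are homotopic.
\end{theorem}
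\begin{proof}
The first claim is clear for $n=0$. Inductively, send $(r,\star,\star,c)$ to $(s,\sqrt{1-s^2}\,c)$, where $s=2r-1$. To approximate the second component within $\varepsilon$, find either that $\sqrt{1-s^2}<\varepsilon$, and return $0$, or that $0<r<1$, and evaluate $c$. The inverse normalizes the second component, which is required only when $0<r<1$.

Spheres and their products with $[0,1]$ are computable images of Cantor space. Realized maps from them are thus continuous, by the argument of Lemma~\ref{lem:reals}. Conversely, a continuous map from such a space is realized using a choice sequence that encodes rational polynomials approximating it within $2^{-j}$ for each $j$. Applying this to $S^k\times[0,1]$ gives the claim about identifications.
\end{proof}

Thus the polynomial formula for the Hopf map, run as a program on exact reals, is a pure member of $S^3\to S^2$. It may be passed to any function defined in HoTT on that type.

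\end{document}
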